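\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Mer}{\mathcal M}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}

\title[Dense orbits and invariant fibrations]{Zariski dense orbits and invariant fibrations on non-K\"ahler manifolds}
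\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32H50, 32J17, 32J18, 32M05, 37F80}

\begin{document}

\begin{abstract}
By a theorem of Amerik and Campana, an automorphism of a compact K\"ahler manifold has either a Zariski dense orbit or a non-constant invariant meromorphic map. We determine when this alternative holds without the K\"ahler assumption. It holds for all compact complex manifolds of dimension $n$ and algebraic dimension $a$ if and only if $n\leqslant 2$ or $a\geqslant n-1$. In each dimension $n\geqslant3$ we give simply connected counterexamples, and counterexamples with no meromorphic fibrations and no holomorphic vector fields. We also construct an automorphism of a threefold whose Zariski dense orbits form a non-empty set of measure zero.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Orbits and first integrals}
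Let $X$ be a compact connected complex manifold and $f$ an automorphism of $X$. We write $Z_x$ for the smallest closed analytic subset containing the orbit of a point $x$, and call the orbit \emph{Zariski dense} if $Z_x=X$. A \emph{first integral} of $f$ is a dominant meromorphic map $\pi\colon X\dashrightarrow Y$ to a compact complex space of positive dimension such that $\pi\circ f=\pi$. The space $Y$ is not required to be algebraic.

A first integral prevents orbits from being Zariski dense. E.~Amerik and F.~Campana \cite{AC} proved that on a K\"ahler manifold this is the only obstruction: the closures of very general orbits are the fibers of a meromorphic map. The corresponding statement for varieties over an arbitrary algebraically closed field of characteristic zero is the Zariski dense orbit conjecture, see \cite{MS}. For its relation to the Dixmier--Moeglin equivalence see \cite{BRS}.

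The proof in \cite{AC} depends on the compactness of the components of the cycle space, which is not available on a general compact complex manifold. There is nevertheless evidence that the K\"ahler assumption could be dropped. S.~Cantat \cite{Cantat} showed that on \emph{any} compact complex manifold, infinitely many invariant hypersurfaces force the existence of an invariant meromorphic function. What remains is the case of orbit closures of codimension at least two, which, as far as we know, has not been treated. We settle it in this paper.

\subsection{Manifolds without fibrations}
By a \emph{non-trivial fibration} of $X$ we mean a dominant meromorphic map to a compact complex space $Y$ with $0<\dim Y<\dim X$. Our first result says that the orbit closures can be small even when $X$ has no non-trivial fibration at all, invariant or not.

\begin{theoremA}
Let $k\geqslant1$ and $n\geqslant 2k+1$. There exist a compact complex manifold $X$ of dimension $n$ and an automorphism $f$ of $X$ with the following properties.
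\begin{enumerate}
\item No orbit of $f$ is Zariski dense. For $x$ in a dense Zariski open set, $Z_x$ is irreducible of dimension $k$.
\item The manifold $X$ has no non-trivial fibration, and no iterate $f^N$, $N\geqslant1$, has a first integral.
\end{enumerate}
For $k=1$ one can moreover choose $X$ with no non-zero holomorphic vector field.
\end{theoremA}

The manifolds are quotients of the complement of two linear subspaces in $\PP^n$ by a cyclic group, or blow-ups of such quotients. These quotients are not new: they belong to the classes studied by Ma.~Kato \cite{Kato}, M.~Nori \cite{Nori}, and S.~L\'opez de Medrano and A.~Verjovsky \cite{LV}. We use two of their features together. They contain many $k$-dimensional projective spaces, which serve as orbit closures. But no proper subvariety of dimension greater than $k$ passes through a general point, and this rules out fibrations.

\subsection{The role of the algebraic dimension}
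The manifolds of Theorem A have only constant meromorphic functions. The second result shows how many meromorphic functions are needed to restore the alternative of Amerik and Campana. We denote by $a(X)$ the algebraic dimension of $X$.

\begin{theoremB}
Let $n\geqslant 1$ be an integer.
\begin{enumerate}
\item Let $X$ be a compact complex manifold of dimension $n$, and assume that $n\leqslant2$ or $a(X)\geqslant n-1$. If $f\in\Aut(X)$ has no first integral, then the orbit of a very general point is Zariski dense.
\item If $n\geqslant 3$ and $0\leqslant a\leqslant n-2$, then there is a compact complex manifold of dimension $n$ and algebraic dimension $a$ with an automorphism that has neither a first integral nor a Zariski dense orbit. For $a=n-2$ it can be chosen simply connected.
\end{enumerate}
\end{theoremB}

Part (1) follows by combining \cite{AC} and \cite{Cantat} through the algebraic reduction. Part (2) says that this argument cannot be improved.

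\subsection{The set of dense orbits}
On a K\"ahler manifold, if one orbit is Zariski dense then a very general orbit is. This consequence of \cite{AC} also fails in dimension three.

\begin{theoremC}
There is a compact complex threefold with an automorphism for which the set of points with Zariski dense orbit is non-empty and is contained in a closed set of measure zero.
\end{theoremC}

All our examples contain rational curves through every point of a dense open set. So we leave open the following.

\begin{question}
Let $X$ be a compact complex manifold with trivial canonical bundle. Does every automorphism of $X$ have a first integral or a Zariski dense orbit?
\end{question}

The plan of the paper is as follows. Section \ref{sec:prelim} collects the facts we use about meromorphic maps and orbit closures. In Section \ref{sec:quotients} we introduce the quotients of domains in $\PP^n$, and in Section \ref{sec:subvarieties} we study their subvarieties and fibrations. Theorem A is proved in Section \ref{sec:auto}. Section \ref{sec:algdim} deals with the algebraic dimension and proves Theorem B. In Section \ref{sec:schottky} we replace the cyclic group by a Schottky group and prove Theorem C.

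\section{Preliminaries}\label{sec:prelim}

Manifolds are connected, and compact complex spaces are reduced and irreducible. A \emph{subvariety} is an irreducible closed analytic subset. A property holds at a \emph{very general} point if it holds outside a countable union of proper closed analytic subsets.

\subsection{Meromorphic maps}
We refer to \cite{Ueno} for this subsection. Let $\pi\colon X\dashrightarrow Y$ be a meromorphic map from a compact complex manifold to a compact complex space. Its domain of definition $W$ is a dense Zariski open subset of $X$. Remmert's proper mapping theorem, applied to the graph of $\pi$, gives the following.

\begin{remark}\label{rem:graph}
If $S\subset Y$ is a closed analytic subset, then $(\pi|_W)^{-1}(S)$ is the intersection of $W$ with a closed analytic subset of $X$. If $j\colon P\to X$ is a holomorphic map from a compact manifold whose image meets $W$, then $\pi\circ j$ is meromorphic, and its image is a subvariety of $Y$ of dimension at most $\dim P$.
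\end{remark}

We denote by $\Mer(X)$ the field of meromorphic functions of $X$. It is finitely generated over $\CC$, of transcendence degree $a(X)$. An \emph{algebraic reduction} of $X$ is a dominant meromorphic map $X\dashrightarrow A$ to a projective manifold which induces an isomorphism $\Mer(A)\cong\Mer(X)$. For a surjective morphism $X\to Y$ one has
\[
a(Y)\leqslant a(X)\leqslant a(Y)+\dim X-\dim Y,
\]
see \cite[Theorem 3.8]{Ueno}. Hence generically finite surjective morphisms preserve the algebraic dimension, and
\begin{equation}\label{eq:product}
a(X\times\PP^m)=a(X)+m.
\end{equation}

\subsection{Extension theorems}
We need two results on the removal of singularities of analytic sets.

\begin{theorem}\label{thm:extension}
Let $M$ be a complex manifold, $E\subset M$ a closed subset, and $S\subset M\setminus E$ a closed analytic subset of pure dimension $d\geqslant1$. The closure of $S$ in $M$ is analytic in each of the following cases:
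\begin{enumerate}
\item \textup{(Remmert--Stein \cite{RS})} $E$ is analytic of dimension less than $d$;
\item \textup{(Shiffman \cite{Shiffman})} the $(2d-1)$-dimensional Hausdorff measure of $E$ is zero.
\end{enumerate}
\end{theorem}

We also use that meromorphic functions and holomorphic vector fields on a manifold extend across analytic subsets of codimension at least two.

\subsection{Orbit closures}
Let $f$ be an automorphism of a compact complex manifold $X$. The orbit of $x$ is $\{f^m(x):m\in\ZZ\}$. The forward orbit has the same Zariski closure $Z_x$. Indeed, its closure $Z$ satisfies $f(Z)\subset Z$, and the descending chain $f^m(Z)$ stabilizes, so $f(Z)=Z$.

\begin{lemma}\label{lem:components}
The automorphism $f$ permutes the irreducible components of $Z_x$ transitively. In particular, $Z_x$ has pure dimension, and each component contains a point of the orbit.
\end{lemma}
\begin{proof}
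By minimality of $Z_x$, each component contains a point of the orbit that lies on no other component. If $f^m(x)$ and $f^{m'}(x)$ are such points for the components $C$ and $C'$, then $f^{m'-m}(C)=C'$.
\end{proof}

\begin{lemma}\label{lem:integral}
Let $\pi\colon X\dashrightarrow Y$ be a first integral of $f$, with domain of definition $W$. For every $x\in W$ the map $\pi$ is constant on $Z_x\cap W$. If $\dim Z_x>0$ for all $x$ in a dense open set, then $\dim Y<\dim X$.
\end{lemma}
\begin{proof}
The set $W$ is $f$-invariant, and the orbit of $x$ lies in one fiber of $\pi|_W$. The first claim now follows from Remark \ref{rem:graph}. If $\dim Y=\dim X$, then $\pi$ is locally injective at a general point $x$, so it is not constant on $Z_x\cap W$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $g\colon X_1\to X_2$ be a generically finite surjective morphism of compact complex manifolds, and let $f_i\in\Aut(X_i)$ satisfy $g\circ f_1=f_2\circ g$.
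\begin{enumerate}
\item The map $f_1$ has a Zariski dense orbit if and only if $f_2$ has one.
\item If $f_2$ has a first integral, then so does $f_1$. The converse holds if $g$ is bimeromorphic.
\end{enumerate}
\end{lemma}
\begin{proof}
Images and preimages under $g$ of proper closed analytic subsets are proper closed analytic subsets. This gives (1). For (2), compose the first integral with $g$ or with $g^{-1}$.
\end{proof}

We use the theorem of Amerik and Campana only for projective manifolds, in the following form.

\begin{theorem}[{\cite[Th\'eor\`eme 4.1]{AC}}]\label{thm:AC}
Let $g$ be a dominant rational self-map of a complex projective manifold $A$. If every $g$-invariant rational function is constant, then the forward orbit of a very general point of $A$ is well defined and Zariski dense.
\end{theorem}

\section{Quotients of domains in projective space}\label{sec:quotients}

\subsection{The domain}
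Fix $k\geqslant1$ and $n\geqslant2k+1$. Write the points of $\PP^n$ as $[u:v]$, where $u=(x_0,\dots,x_k)$ and $v=(x_{k+1},\dots,x_n)$. Put
\[
L_1=\{v=0\},\qquad L_2=\{u=0\},\qquad \Omega=\PP^n\setminus(L_1\cup L_2).
\]
Then $\dim L_1=k\leqslant\dim L_2=n-k-1$. Both subspaces have codimension at least two, so $\Omega$ is simply connected.

\begin{lemma}\label{lem:linear}
Let $x\in\Omega$ and $1\leqslant m\leqslant k$. A general linear subspace of dimension $m$ through $x$ is contained in $\Omega$.
\end{lemma}
\begin{proof}
Project from $x$. The images of $L_1$ and $L_2$ are linear subspaces of $\PP^{n-1}$ of dimension at most $n-k-1$. A general subspace of dimension $m-1$ misses both, since $(m-1)+(n-k-1)<n-1$.
\end{proof}

\subsection{The quotient manifolds}

\begin{definition}
A projective transformation $q=\diag(\lambda_0,\dots,\lambda_n)$ is \emph{admissible} if $|\lambda_i|>|\lambda_j|$ whenever $i\leqslant k<j$.
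\end{definition}

\begin{lemma}\label{lem:proper}
If $q$ is admissible, then $\langle q\rangle\cong\ZZ$ acts on $\Omega$ freely and properly discontinuously, with compact quotient.
\end{lemma}
\begin{proof}
The function $\rho=\log(\|u\|/\|v\|)$ is a proper map $\Omega\to\RR$. By admissibility there are constants $0<c_1\leqslant c_2$ with $c_1\leqslant\rho\circ q-\rho\leqslant c_2$. The lower bound shows that the action is free and properly discontinuous. Together, the bounds show that every orbit meets the compact set $\rho^{-1}([0,c_2])$.
\end{proof}

We denote the quotient manifold by $X_q$ and the covering map by $p\colon\Omega\to X_q$. Let $X_q^\circ$ be the image of the torus $\{x_0\cdots x_n\neq0\}$. Its complement in $X_q$ is a hypersurface. Two choices of $q$ will be used.

\begin{example}\label{ex:generic}
Let $\ell_1<\dots<\ell_n$ be prime numbers and $q=\diag(1,\ell_1^{-1},\dots,\ell_n^{-1})$. We denote the manifold $X_q$ by $X_{n,k}$.
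\end{example}

\begin{example}\label{ex:special}
Let $n=3$, $k=1$ and $q=\diag(3,2,\tfrac13,\tfrac12)$. We denote the threefold $X_q$ by $X'$.
\end{example}

\begin{remark}
For $n=3$ the family of manifolds $X_q$ includes twistor spaces of conformally flat Hopf surfaces. Their algebraic reductions were studied by A.~Fujiki \cite{Fujiki}.
\end{remark}

\section{Subvarieties and fibrations of \texorpdfstring{$X_{n,k}$}{X(n,k)}}\label{sec:subvarieties}

In this section $X=X_{n,k}$. We first show that large subvarieties avoid $X^\circ$. Once the Remmert--Stein theorem has been applied, the argument is the usual one for generic diagonal Hopf manifolds. See \cite{PUV} for related results on generic moment-angle manifolds.

\begin{proposition}\label{prop:subvarieties}
Let $Z\subset X$ be a subvariety of dimension greater than $k$ which meets $X^\circ$. Then $Z=X$.
\end{proposition}
\begin{proof}
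The set $p^{-1}(Z)$ is closed and analytic in $\Omega$, of pure dimension $\dim Z>\dim L_1$. By Theorem \ref{thm:extension}(1), its closure in $\PP^n\setminus L_2$ is analytic. Let $S$ be the intersection of this closure with the affine chart $\{x_0\neq0\}\cong\CC^n$, which is disjoint from $L_2$. In the coordinates $z_i=x_i/x_0$ we have
\[
q(z_1,\dots,z_n)=(z_1/\ell_1,\dots,z_n/\ell_n).
\]
The set $S$ is closed and $q$-invariant, and it contains a point $z$ with all coordinates non-zero. The points $q^m(z)$ tend to $0$, so $0\in S$.

Let $I\subset\CC\{z_1,\dots,z_n\}$ be the ideal of the germ $(S,0)$ and let $\mm$ be the maximal ideal. Suppose that $I\neq0$, and let $z^\mu$ be a monomial which occurs in some element of $I$. The monomials are eigenvectors of $q^*$, and their eigenvalues are pairwise distinct by unique factorization in $\ZZ$. So for every $N$ the $q^*$-invariant space $(I+\mm^N)/\mm^N$ is spanned by monomials. It follows that $z^\mu\in I+\mm^N$ for all $N$, and $z^\mu\in I$ by Krull's intersection theorem. But $z^\mu$ does not vanish at any of the points $q^m(z)\in S$. This contradiction shows that $I=0$. Thus $S$ contains a neighborhood of $0$, and $\dim Z=n$.
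\end{proof}

\begin{proposition}\label{prop:nofibration}
The manifold $X_{n,k}$ has no non-trivial fibration. In particular, $a(X_{n,k})=0$.
\end{proposition}
\begin{proof}
Let $\pi\colon X\dashrightarrow Y$ be a non-trivial fibration and put $d=n-\dim Y$, so that $1\leqslant d\leqslant n-1$. Choose $x\in X^\circ$ such that $\pi$ is defined at $x$, the point $\pi(x)$ is smooth on $Y$, and $\pi$ is a submersion at $x$. If $S\subset Y$ is a subvariety containing $\pi(x)$, then $\pi^{-1}(S)$ has pure dimension $\dim S+d$ near $x$. By Remark \ref{rem:graph}, there is then a subvariety of $X$ of dimension $\dim S+d$ through $x$. In view of Proposition \ref{prop:subvarieties}, we get a contradiction once we find $S$ with
\[
k<\dim S+d<n.
\]

If $d>k$, take $S=\{\pi(x)\}$. If $d\leqslant k$, put $m=k+1-d$, so that $1\leqslant m\leqslant k$, and choose $\tilde x\in p^{-1}(x)$. Let $P$ be a general linear subspace of dimension $m$ through $\tilde x$. It lies in $\Omega$ by Lemma \ref{lem:linear}. Since $m+d\leqslant n$, its tangent space at $\tilde x$ meets the kernel of the differential of $\pi\circ p$ only in $0$. So $\pi\circ p|_P$ is an immersion at $\tilde x$, and its image $S$ is a subvariety of dimension $m$ containing $\pi(x)$. We have $\dim S+d=k+1<n$, as required.

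A non-constant meromorphic function would define a non-trivial fibration over $\PP^1$, so $a(X)=0$.
\end{proof}

\section{Automorphisms of \texorpdfstring{$X_q$}{Xq}}\label{sec:auto}

We now prove Theorem A. Let $q$ be any admissible transformation. For $0\leqslant i\leqslant n$ denote by $c(i)\in\{0,\dots,k\}$ the remainder of $i$ modulo $k+1$. Since $n-k\geqslant k+1$, each remainder occurs both among the indices $i\leqslant k$ and among the indices $i>k$.

Let $t=(t_1,\dots,t_k)$ be a tuple of multiplicatively independent non-zero complex numbers, and put $t_0=1$. For $k=1$ the condition means that $t=t_1$ is not a root of unity. The transformation
\[
\diag(t_{c(0)},\dots,t_{c(n)})
\]
preserves $\Omega$ and commutes with $q$. We denote by $f_t$ the induced automorphism of $X_q$. Every iterate $f_t^N$ with $N\geqslant1$ is again of this form.

\begin{proposition}\label{prop:orbits}
For $x\in X_q^\circ$, the orbit closure $Z_x$ of $f_t$ is the image of a linear subspace $\PP^k\subset\Omega$, and so is irreducible of dimension $k$. No orbit of $f_t$ is Zariski dense.
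\end{proposition}
\begin{proof}
Let $[x_0:\dots:x_n]$ be a lift of $x$. All its coordinates are non-zero. Consider the linear subspace
\[
P_x=\big\{[s_{c(0)}x_0:\dots:s_{c(n)}x_n]\ :\ [s_0:\dots:s_k]\in\PP^k\big\}.
\]
Each $s_j$ appears in a coordinate of $u$ and in a coordinate of $v$. Hence $P_x\subset\Omega$. As $P_x$ is compact and $p$ is a local isomorphism, $p(P_x)$ is a subvariety of dimension $k$. The orbit of $x$ is the image of the set of points $[1:t_1^m:\dots:t_k^m]$, $m\in\ZZ$. This set is Zariski dense in $\PP^k$, by multiplicative independence and Chow's theorem. Therefore $Z_x=p(P_x)$.

The remaining orbits lie in the invariant hypersurface $X_q\setminus X_q^\circ$.
\end{proof}

The automorphism $f_t$ belongs to a connected group of automorphisms. For a suitable $t$, this group can be destroyed by blowing up.

\begin{lemma}\label{lem:blowup}
Let $X=X_{n,1}$ and $t=\ell_3^{-1}$. There are $n$ fixed points of $f_t$ such that the blow-up of $X$ at these points has no non-zero holomorphic vector field.
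\end{lemma}
\begin{proof}
For $i\leqslant1<j$ let $e_{ij}\in\Omega$ be the point with $x_i=x_j=1$ and all other coordinates zero. Consider the $n$ points
\[
e_{0j}\quad(j\geqslant2\text{ even}),\qquad e_{1j}\quad(j\geqslant3\text{ odd}),\qquad e_{03}.
\]
The transformation $\diag(1,t,1,t,\dots)$ fixes all of them except $e_{03}$, which it sends to $q(e_{03})$. So their images in $X$ are distinct fixed points of $f_t$.

A holomorphic vector field on the blow-up comes from a vector field on $X$ vanishing at these points. Its lift to $\Omega$ extends to a $q$-invariant vector field on $\PP^n$. The eigenvalues of $q$ are distinct, so this field has the form $\sum b_ix_i\,\partial/\partial x_i$. It vanishes at $e_{ij}$ if and only if $b_i=b_j$. Our $n$ conditions force all the $b_i$ to be equal, so the field is zero on $\PP^n$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $X=X_{n,k}$ and $f=f_t$. Claim (1) is Proposition \ref{prop:orbits}. By the same proposition and Lemma \ref{lem:integral}, a first integral of $f^N$ would be a non-trivial fibration. So claim (2) follows from Proposition \ref{prop:nofibration}.

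For $k=1$, take $t$ and the blow-up from Lemma \ref{lem:blowup}. The automorphism $f_t$ lifts to the blow-up. Properties (1) and (2) persist by Lemma \ref{lem:transfer}, because general orbit closures are replaced by their strict transforms and the absence of non-trivial fibrations is a bimeromorphic property.
\end{proof}

\section{The algebraic dimension}\label{sec:algdim}

This section contains the proof of Theorem B. We begin with its positive part.

\subsection{Invariant hypersurfaces}
The next lemma is a special case of Cantat's theorem \cite{Cantat}. We include the short proof, which follows the method of Jouanolou and Ghys \cite{Ghys}. For $f=\mathrm{id}$ the statement is due to V.~Krasnov \cite{Krasnov}.

\begin{lemma}\label{lem:hypersurfaces}
Let $f$ be an automorphism of a compact complex manifold $X$. Suppose that there are infinitely many $f$-invariant reduced hypersurfaces $H_i$, no two of which have a common component. Then there is a non-constant $f$-invariant meromorphic function on $X$.
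\end{lemma}
\begin{proof}
Let $\mathcal E$ be the space of meromorphic $1$-forms $\eta$ with the following property: for some finite sum $D=\sum c_iH_i$ with $c_i\in\CC$, the form $\eta-\sum c_i\,dh_i/h_i$ is holomorphic whenever the $h_i$ are local equations of the $H_i$. The sum $D$ is determined by $\eta$. The obstruction to finding $\eta$ with given $D$ is linear in $D$ and lies in the finite-dimensional space $H^1(X,\Omega^1_X)$. Hence $\mathcal E$ is infinite-dimensional.

Since the $H_i$ are invariant, $\eta\mapsto f^*\eta-\eta$ maps $\mathcal E$ to the finite-dimensional space $H^0(X,\Omega^1_X)$. Its kernel $\mathcal E_0$ is therefore infinite-dimensional. Choose a maximal family $\eta_1,\dots,\eta_r\in\mathcal E_0$ which is linearly independent over $\Mer(X)$; here $r\leqslant\dim X$. Each $\eta\in\mathcal E_0$ is uniquely of the form $\sum\varphi_j\eta_j$ with $\varphi_j\in\Mer(X)$, and by uniqueness the $\varphi_j$ are $f$-invariant. As $\dim_\CC\mathcal E_0>r$, they are not always constant.
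\end{proof}

\begin{proposition}\label{prop:positive}
Let $f$ be an automorphism of a compact complex manifold $X$ of dimension $n\geqslant1$ which has no first integral. Then for very general $x$ one has
\[
\dim Z_x\geqslant\max(1,a(X))\qquad\text{and}\qquad\dim Z_x\neq n-1.
\]
\end{proposition}
\begin{proof}
The automorphism $f$ has infinite order, since otherwise $X\to X/\langle f\rangle$ would be a first integral. So a very general point is not periodic, and $\dim Z_x\geqslant1$.

Let $\alpha\colon X\dashrightarrow A$ be an algebraic reduction. There is a birational self-map $g$ of $A$ with $\alpha\circ f=g\circ\alpha$, and every $g$-invariant rational function is constant. For very general $x$, the map $\alpha$ is defined along the orbit of $x$, and by Theorem \ref{thm:AC} the forward orbit of $\alpha(x)$ is well defined and Zariski dense in $A$. By Lemma \ref{lem:components}, every component of $Z_x$ meets the domain of definition of $\alpha$. The image of $Z_x$ under $\alpha$ is thus an analytic set of dimension at most $\dim Z_x$. It contains the forward orbit of $\alpha(x)$, so it equals $A$. Hence $\dim Z_x\geqslant a(X)$.

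Finally, by Lemma \ref{lem:components}, two orbit closures with a common irreducible component coincide. By Lemma \ref{lem:hypersurfaces}, only finitely many orbit closures have dimension $n-1$. A very general point lies on none of them.
\end{proof}

\subsection{Threefolds of algebraic dimension one}
Consider the threefold $X'$ of Example \ref{ex:special}, with the automorphism $f_t$ induced by $\diag(1,t,1,t)$.

\begin{proposition}\label{prop:special}
One has $a(X')=1$, and $f_t$ has no first integral.
\end{proposition}
\begin{proof}
A meromorphic function on $X'$ lifts to $\Omega$ and extends to a $q$-invariant rational function on $\PP^3$. Written in lowest terms, it is a ratio of two homogeneous polynomials that are eigenvectors of $q^*$ with the same eigenvalue. So $\Mer(X')$ is generated by the invariant Laurent monomials $x_0^{m_0}x_1^{m_1}x_2^{m_2}x_3^{m_3}$ of degree zero. Invariance means $3^{m_0-m_2}\,2^{m_1-m_3}=1$. Therefore
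\[
\Mer(X')=\CC(h),\qquad h=\frac{x_0x_2}{x_1x_3}.
\]
We have $f_t^*h=t^{-2}h$, and $t$ is not a root of unity. So every $f_t$-invariant meromorphic function is constant.

Suppose that $\pi\colon X'\dashrightarrow Y$ is a first integral. By Proposition \ref{prop:orbits} and Lemma \ref{lem:integral}, $Y$ is a curve or a surface, and after resolving singularities we may assume it smooth. It suffices to find a non-constant meromorphic function on $Y$, because its pull-back would be $f_t$-invariant. This is clear if $Y$ is a curve.

Let $Y$ be a surface, and let $U\subset X'$ be the non-empty open set where $\pi$ is a holomorphic submersion. By Lemma \ref{lem:linear}, through every point of $p^{-1}(U)$ there is a line in $\Omega$ on which $\pi\circ p$ is not constant. So every point of the open set $\pi(U)$ lies on a compact curve. Thus $Y$ contains infinitely many irreducible curves, and Lemma \ref{lem:hypersurfaces}, applied to the identity of $Y$, gives the required function.
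\end{proof}

The fundamental group of $X'$ is $\ZZ$. It can be removed by a Kummer construction. Write $q[u:v]=[Bu:B^{-1}v]$ with $B=\diag(3,2)$, and let $\sigma[u:v]=[v:u]$. Then $\sigma q\sigma=q^{-1}$, and $\sigma$ commutes with $\diag(1,t,1,t)$. So $\sigma$ induces an involution of $X'$ commuting with $f_t$.

\begin{lemma}\label{lem:kummer}
Let $\widetilde X$ be the blow-up of $X'$ along the fixed locus of $\sigma$. Then $X''=\widetilde X/\langle\sigma\rangle$ is a simply connected compact complex manifold, and $f_t$ induces an automorphism of it.
\end{lemma}
\begin{proof}
The infinite dihedral group $D=\langle q,\sigma\rangle$ acts properly discontinuously on $\Omega$, since its subgroup $\langle q\rangle$ of index two does. The fixed locus of the involution $q^m\sigma$ consists of the two lines $u=\pm B^mv$, which lie in $\Omega$. These lines form a locally finite family, and they are pairwise disjoint because $\langle q\rangle$ acts freely. Their union is the preimage of the fixed locus of $\sigma$ in $X'$.

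The involution $\sigma$ acts by $-1$ on the normal bundle of its fixed locus. So its fixed locus on $\widetilde X$ is exactly the exceptional divisor, and $X''$ is smooth. Since $f_t$ commutes with $\sigma$, it acts on $\widetilde X$ and on $X''$.

We have $X''=\widetilde\Omega/D$, where $\widetilde\Omega$ is the blow-up of $\Omega$ along all the lines above. The manifold $\widetilde\Omega$ is simply connected, because $\Omega$ is. By Armstrong's theorem \cite{Armstrong}, the quotient of a simply connected manifold by a properly discontinuous group has as fundamental group the quotient of that group by the subgroup generated by the elements with a fixed point. The group $D$ is generated by $\sigma$ and $q\sigma$, and both have fixed points. Hence $\pi_1(X'')=1$.
\end{proof}

\subsection{Products}
The other values of the dimension and of the algebraic dimension are obtained by taking products with projective spaces.

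\begin{lemma}\label{lem:product}
Let $k=1$, let $q$ be admissible, and let $t,\tau_1,\dots,\tau_m$ be multiplicatively independent. Assume that $f_t\in\Aut(X_q)$ has no first integral. Then the automorphism
\[
F=f_t\times\diag(1,\tau_1,\dots,\tau_m)
\]
of $X_q\times\PP^m$ has neither a Zariski dense orbit nor a first integral.
\end{lemma}
\begin{proof}
The orbit of $(x,y)$ lies in $Z_x\times\PP^m$, so it is not Zariski dense by Proposition \ref{prop:orbits}. If $x\in X_q^\circ$ and all coordinates of $y$ are non-zero, then its closure is all of $Z_x\times\PP^m$. Indeed, $(t,\tau_1,\dots,\tau_m)$ generates a Zariski dense subgroup of $(\CC^*)^{m+1}$, so the lifted orbit is Zariski dense in $P_x\times\PP^m$.

Suppose that $\pi$ is a first integral of $F$, with domain of definition $W$. By Lemma \ref{lem:integral}, $\pi(x,y)=\pi(x,y')$ whenever $(x,y)$ is as above and both $(x,y)$ and $(x,y')$ lie in $W$. Choose $y'$ such that $X_q\times\{y'\}$ meets $W$, and let $\pi_0$ be the restriction of $\pi$ to this slice. Then $\pi$ is the composition of $\pi_0$ with the projection to $X_q$. Hence $\pi_0$ is a first integral of $f_t$, a contradiction.
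\end{proof}

\begin{proof}[Proof of Theorem B]
Under the assumptions of (1) we have $\max(1,a(X))\geqslant n-1$. So Proposition \ref{prop:positive} gives $\dim Z_x=n$ for very general $x$.

To prove (2), assume first that $a\leqslant n-3$. The manifold $X_{n-a,1}\times\PP^a$ has algebraic dimension $a$, by Proposition \ref{prop:nofibration} and \eqref{eq:product}. We saw in the proof of Theorem A that $f_t\in\Aut(X_{n-a,1})$ has no first integral, so Lemma \ref{lem:product} provides the required automorphism.

Now let $a=n-2$. By Proposition \ref{prop:special}, equality \eqref{eq:product} and Lemma \ref{lem:product}, the manifold $X'\times\PP^{n-3}$ is an example. We have equivariant morphisms
\[
X'\times\PP^{n-3}\longleftarrow\widetilde X\times\PP^{n-3}\longrightarrow X''\times\PP^{n-3},
\]
the first bimeromorphic and the second finite. They preserve the algebraic dimension, so $X''\times\PP^{n-3}$ is an example too by Lemma \ref{lem:transfer}. It is simply connected by Lemma \ref{lem:kummer}.
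\end{proof}

\section{Dense orbits on a Schottky threefold}\label{sec:schottky}

It remains to prove Theorem C. The threefold is a Schottky quotient in the sense of Nori \cite{Nori}. It is also one of the equivariant compactifications of quotients of $\SL_2(\CC)$ considered by A.~Guillot \cite{Guillot}.

Let $\Gamma\subset\SL_2(\RR)$ be a Schottky group of rank two whose limit set $\Lambda\subset\PP^1(\RR)$ has Lebesgue measure zero. For instance, take high powers of two hyperbolic elements without a common fixed point, so that the generators and their inverses contract lengths by a factor of at least $4$ outside their repelling intervals. Then $\Lambda$ is covered by $4\cdot3^{m-1}$ intervals of length $O(4^{-m})$ for every $m$.

Identify $\PP^3$ with the projectivized space of complex $2\times2$ matrices $g=[u\,|\,v]$, where $u$ and $v$ are the columns, and let $\Gamma$ act by left multiplication. Put
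\[
K=\big\{[g]:\ g\text{ has rank one and its image lies in }\Lambda\big\}\cong\Lambda\times\PP^1,\qquad\Omega_\Gamma=\PP^3\setminus K.
\]
The non-zero positive semidefinite Hermitian $2\times2$ matrices, taken up to scale, form the closed hyperbolic ball $\overline{\mathbb H}{}^3$. The map $[g]\mapsto[gg^*]$ from $\PP^3$ to this ball is continuous, proper and equivariant, and $K$ is the preimage of $\Lambda$. A Schottky group acts on $\overline{\mathbb H}{}^3\setminus\Lambda$ freely and properly discontinuously, and the quotient is a compact handlebody. Therefore
\[
X_\Gamma=\Gamma\backslash\Omega_\Gamma
\]
is a compact complex threefold. Denote by $Q\subset X_\Gamma$ the image of $\Omega_\Gamma\cap\{\det g=0\}$.

The use of Shiffman's theorem in the next lemma is as in the work of F.~L\'arusson \cite{Larusson}.

\begin{lemma}\label{lem:surfaces}
Every two-dimensional subvariety of $X_\Gamma$ is contained in $Q$.
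\end{lemma}
\begin{proof}
The set $K$ has measure zero in the real three-dimensional manifold $\PP^1(\RR)\times\PP^1$. So its three-dimensional Hausdorff measure is zero. By Theorem \ref{thm:extension}(2) and Chow's theorem, the preimage of a two-dimensional subvariety of $X_\Gamma$ extends to a $\Gamma$-invariant algebraic surface in $\PP^3$. Being free of rank two, $\Gamma$ is Zariski dense in $\SL_2(\CC)$, so this surface is $\SL_2(\CC)$-invariant. It therefore misses the open orbit $\{\det g\neq0\}$.
\end{proof}

The action of $\CC^*$ given by $s\cdot[u\,|\,v]=[u\,|\,sv]$ preserves $\Omega_\Gamma$ and commutes with $\Gamma$, so it descends to $X_\Gamma$. Let $f$ be the automorphism defined by a number $t$ with $|t|=1$ which is not a root of unity. An analytic set containing the $f$-orbit of a point $x$ contains its orbit under the unit circle, and hence, by the identity theorem, its orbit under $\CC^*$. Thus $Z_x$ is the Zariski closure of $\CC^*\cdot x$. In particular, it is irreducible and $\CC^*$-invariant.

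\begin{proposition}\label{prop:schottky}
Let $x\in X_\Gamma$ be the image of an invertible matrix $[u\,|\,v]$ with $[v]\notin\Lambda$. The orbit of $x$ is Zariski dense if and only if $[u]\in\Lambda$.
\end{proposition}
\begin{proof}
The $\CC^*$-orbit of $[u\,|\,v]$ is the line through $[u\,|\,0]$ and $[0\,|\,v]$ with these two points removed. If $[u]\notin\Lambda$, the whole line lies in $\Omega_\Gamma$, and $Z_x$ is a curve.

Let $[u]\in\Lambda$. The subvariety $Z_x$ has positive dimension and is not contained in $Q$. By Lemma \ref{lem:surfaces}, it is either $X_\Gamma$ or a curve. Suppose that it is a curve. It contains the image of the point $[0\,|\,v]\in\Omega_\Gamma$, which is fixed by $\CC^*$. So $\CC^*$ acts on the normalization of $Z_x$ non-trivially and with a fixed point, and this normalization is $\PP^1$. It follows that $s\cdot x$ has a limit in $X_\Gamma$ as $s\to0$.

Choose an evenly covered neighborhood of the limit. For $s$ in a small punctured disc, the points $[u\,|\,sv]$ lie over this neighborhood, and by connectedness they lie in one sheet. So they converge in $\Omega_\Gamma$. But their limit in $\PP^3$ is $[u\,|\,0]\in K$, a contradiction.
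\end{proof}

\begin{proof}[Proof of Theorem C]
Take $X_\Gamma$ and $f$ as above. By Proposition \ref{prop:schottky}, Zariski dense orbits exist, and they are all contained in the image of the set
\[
\big\{[u\,|\,v]\in\Omega_\Gamma:\ \det[u\,|\,v]=0,\ \text{or}\ [u]\in\Lambda,\ \text{or}\ [v]\in\Lambda\big\}.
\]
This set is closed, $\Gamma$-invariant and of measure zero. So its image in $X_\Gamma$ is closed and has measure zero.
\end{proof}

\end{document}
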